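# Gaussian Z-Interference Channel with a Relay Link: Suboptimality of Gaussian Signaling and Exact Slope at the Sum-Capacity Corner

Claude

*Autonomous unpublished manuscript*

**Abstract.** This paper asks whether Gaussian codebooks achieve the capacity region of the weak Gaussian Z-interference channel with a digital link between the receivers. For a link from the interference-free receiver to the interfered receiver, the answer is no. For every weak cross gain and every link rate in $(0,\frac12\log_2\frac32)$ bits, there are powers at which Gaussian Han–Kobayashi coding with decode-and-forward misses a corner point, even with power control and multi-letter inputs. At high signal-to-noise ratio, on-off signaling shrinks the gap to the sum-rate upper bound by a factor that is unbounded as the link rate tends to zero. For the channel with no link, or with an unlimited link in the opposite direction, Gaussian codebooks with time-sharing are shown to attain the boundary near the sum-capacity corner whenever the interference is at least 14 times stronger than the desired signal. This gives the exact slope at that corner. The full capacity region is not determined.

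## I. Introduction

In the Gaussian Z-interference channel, transmitter 2 disturbs receiver 1, and receiver 2 is free of interference. Zhou and Yu [1] added a noiseless link of rate $R_0$ between the receivers. In their Type I channel the link points toward the interfered receiver, and in their Type II channel it points away from it. They found both capacity regions under strong interference. Under weak interference they gave regions achievable with Gaussian codebooks, along with asymptotic sum capacities. The main question left open is whether such regions, enlarged by time-sharing, are the capacity regions.

We answer this question negatively for the Type I channel (Theorem 1). For every weak cross gain, an arbitrarily slow link makes Gaussian signaling suboptimal at suitable powers. The interferer keeps a Gaussian codebook but splits its message through a non-Gaussian test channel. The interfered user chooses a skewed or on-off input matched to that test channel.

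Without the link, Gaussian signaling with power control is conjectured to be optimal. We prove this near the sum-capacity corner when the interference dominates the signal (Theorem 2). The result also covers the Type II channel with $R_0=\infty$, which is the degraded interference channel that [1] points out as unsolved. The converse rests on a new extremal inequality that holds for arbitrary inputs in every dimension.

### A. Related Work

For $R_0=0$, the best known inner bound is that of Han and Kobayashi [2]. Its Gaussian version with power control is Costa's noiseberg region [3], [4]. The corner points are due to Sato, Costa and Sason [5]–[7] and to Polyanskiy and Wu [8]. The slope of the noiseberg region at the sum-capacity corner is studied in [9], and stronger outer bounds appear in [10], [11]. To our knowledge, no earlier outer bound meets the noiseberg region along a time-sharing arc at that corner. A general solution has been announced in [12]. We do not rely on it, and we follow [13] in regarding the problem as open.

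For $R_0>0$, Wang and Tse [14] approximate the capacity region to within a constant gap. Farsani and Khandani [15] give further outer bounds and exact results in special cases.

Abbe and Zheng [16] introduced Hermite perturbations to beat Gaussian inputs at fixed powers. The work closest to Theorem 1 is that of Liu [13], who disproved an extremal conjecture of [17] by cancelling third cumulants. We use his cancellation in Appendix A. Liu also showed that such perturbations fail on the channel without a link once power control is allowed. Our contribution is to show that the link removes this protection, and to obtain an unbounded improvement.

The proof of Theorem 2 adapts the heat-flow argument of Fathi, Indrei and Ledoux [18] and a maximal correlation estimate in the style of [19]. See [20] for related data processing inequalities.

### B. Outline of the Paper

Section II treats the Type I channel. Section III treats the channel without a link and the Type II channel with an unlimited link. Section IV concludes. The longer arguments are in the appendices.

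## II. Gaussian Z-Interference Channel with a Relay Link: Type I

### A. Channel Model and Notations

Logarithms are natural, and $\gamma(x)=\frac12\ln(1+x)$. In the notation of [1], put
$$P=\mathsf{SNR}_1,\qquad Q=\mathsf{INR}_2,\qquad g=\mathsf{INR}_2/\mathsf{SNR}_2,\qquad t=1-g .$$
Weak interference means $0<g<1$. After scaling, the channel is
$$Y_1=V+T+Z_1,\qquad Y_2=T+Z_g .$$
Here $V$ and $T$ are the inputs of users 1 and 2, with average powers at most $P$ and $Q$. Each $Z_s$ denotes independent white Gaussian noise of variance $s$. Receiver 2 may send $nR_0$ nats to receiver 1 per block of length $n$. Let $\mathcal C$ be the capacity region under vanishing average error probability.

We use the auxiliary outputs
$$X=T+Z_g,\qquad S=X+Z_t,\qquad Y=S+V, \tag{1}$$
formed with fresh noises. Thus $(T,X)$ is distributed as $(T,Y_2)$, and $(V,T,Y)$ as $(V,T,Y_1)$. We write $J(\cdot)$ for Fisher information, taking the trace for vectors.

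For a random $n\times n$ matrix $A$, let $\tau(A)=\frac1n\mathbb E\operatorname{tr}A$. Scalars added to matrices denote multiples of the identity. The *Gaussian region* $\mathcal G$ is the closure of the set of rate pairs satisfying
$$
\begin{aligned}
R_1&\le\tfrac12\tau\big[\ln(1+C+L)-\ln(1+C)\big],\\
R_2&\le\tfrac12\tau\big[\ln(1+B/g)\big],\\
R_1+R_2&\le R_0+\tfrac12\tau\big[\ln(1+C/g)+\ln(1+L+B)-\ln(1+C)\big]
\end{aligned}\tag{2}
$$
for some $n$ and some finitely valued positive semidefinite random matrices with $C\preceq B$, $\tau(L)\le P$ and $\tau(B)\le Q$. The matrices $L$, $B$ and $C$ are the covariances of $V$, of $T$ and of the private part of $T$. Their randomness represents time-sharing and power control. Hence $\mathcal G$ contains the region of [1, Theorem 1] and all its time-shared and multi-letter Gaussian versions.

### B. Suboptimality of Gaussian Signaling

Consider the corner at which user 2 has its single-user rate $\gamma(Q/g)$. The converse in [1, Theorem 2] gives $R_1\le R_0+\gamma(P/(1+Q))$ there. Define the gap to this bound by
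$$\Delta=R_0+\gamma\Big(\frac{P}{1+Q}\Big)-\max\{R_1:(R_1,\gamma(Q/g))\in\mathcal C\},$$
and define $\Delta_{\mathcal G}$ in the same way with $\mathcal G$ in place of $\mathcal C$.

**Theorem 1.** *Fix $0<g<1$, $R_0>0$ and $\frac43<\nu<\frac32$. Let $Q=P^\nu$ and $P\to\infty$. Then:*

*(a) $\lim 2P\Delta_{\mathcal G}/t=e^{2R_0}-1$.*

*(b) If $R_0<\frac12\ln\frac32$, then $\limsup 2P\Delta/t<e^{2R_0}-1$.*

*(c) If $R_0<1/e$, then $\limsup 2P\Delta/t\le 4\pi^2R_0/\ln(1/R_0)$.*

*(d) $\liminf 2P\Delta/t\ge R_0^2$.*

By (a) and (b), $\mathcal C\not\subseteq\mathcal G$ for all large $P$ when $R_0<\frac12\ln\frac32$. By (a) and (c), $\liminf_P\Delta_{\mathcal G}/\Delta$ tends to infinity as $R_0\to0$. Part (d) shows that $1/P$ is the true order of the gap.

The range of $\nu$ has a simple explanation. At this corner the interferer must use constant power. Power control by user 1 then costs rate of order $(P/Q)^2\gg1/P$. Changing the shape of user 1's input costs only $(P/Q)^3\ll1/P$.

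The achievability results come from the following construction.

**Proposition 1.** *Let $X_0$ and $V_0$ be independent real random variables with $J(X_0)<\infty$, $\mathbb EV_0=0$, $0<\mathbb EV_0^2<\infty$ and $\mathbb E\exp(V_0^2/(4\mathbb EV_0^2))<\infty$. If $I(V_0;X_0+V_0)>R_0$, then in the setting of Theorem 1,*
$$\limsup 2P\Delta/t\le J(X_0)\,\mathbb EV_0^2 .$$

*Proof.* Scale both variables so that $\mathbb EV_0^2=1$. Take $T\sim\mathcal N(0,Q)$ independent of $(X_0,V_0)$, and set
$$V=\sqrt P\,V_0,\qquad U=T-\sqrt P\,X_0 .$$
User 2 employs superposition coding. Its cloud centers are drawn from the law of $U$ at rate just below $R_c=I(U;X)$, and its satellites have rate just below $I(T;X|U)$. These two rates add up to $\gamma(Q/g)$.

As in [1], receiver 2 decodes both layers and forwards a random bin index of the cloud center. Receiver 1 then sees a multiple-access channel with inputs $U$ and $V$. It decodes reliably if
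$$R_1<I(V;Y|U),\qquad R_c-R_0<I(U;S),\qquad R_1+R_c-R_0<I(U,V;Y). \tag{3}$$

We now evaluate these three conditions. The score of $T$ given $U$ is the Gaussian score of $T$ plus $P^{-1/2}$ times the score of $X_0$. These two terms are independent. By de Bruijn's identity and the monotonicity of Fisher information,
$$\iota:=h(S|U)-h(X|U)\le\frac t2J(T|U)=\frac t2\Big(\frac{J(X_0)}P+\frac1Q\Big).$$
Since $R_c-I(U;S)=\iota-[h(S)-h(X)]\le\iota$, the second condition in (3) holds for large $P$.

Let $D_Y$ be the relative entropy of $Y$ from $\mathcal N(0,1+P+Q)$, and let $\epsilon=P/(1+P+Q)$. Bounding $D_Y$ by the $\chi^2$-divergence and using Mehler's expansion gives
$$D_Y\le\sum_{k\ge3}\epsilon^k\frac{(\mathbb E\,\mathrm{He}_k(V_0))^2}{k!}=O(\epsilon^3)=o(1/P).$$
Here we used Cramér's inequality $|\mathrm{He}_k(x)|\le2\sqrt{k!}\,e^{x^2/4}$ and $\nu>\frac43$. Next,
$$I(U,V;Y)-R_c=h(Y)-h(X)-\iota\ge\gamma\Big(\frac P{1+Q}\Big)-D_Y-\iota .$$
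So the third condition admits every $R_1$ below $R_0+\gamma(P/(1+Q))-D_Y-\iota$, a quantity that tends to $R_0$.

Finally, $V$ is independent of $U$, so
$$I(V;Y|U)\ge I(V;Y-U)=I\big(V_0;\,V_0+X_0+Z_1/\sqrt P\big).$$
By lower semicontinuity, the lower limit of the right side exceeds $R_0$. The first condition is therefore inactive for large $P$, and $\Delta\le D_Y+\iota$. ∎

*Proof of Theorem 1.*

**Part (a).** For the upper bound, take $n=1$, $L=P$, $B=Q$ and $1+C=P/(e^{2R_0}-1+\eta)$ with $\eta>0$. For large $P$ the first constraint in (2) is inactive, and the third gives $\Delta_{\mathcal G}\le\frac12\ln\frac{1+C}{g+C}$. Now let $P\to\infty$ and then $\eta\to0$.

For the lower bound, we may pass to a subsequence on which $P\Delta_{\mathcal G}$ is bounded above. We use the following fact. If $A\succ0$ and $\tau(A)\le1$, then
$$(\tau|A-1|)^2\le-4\,\tau(\ln A). \tag{4}$$
This follows from $x-1-\ln x\ge(x-1)^2/(2(1+x))$ and the Cauchy–Schwarz inequality.

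Choose matrices for which the corner point of $\mathcal G$ satisfies (2) to within $Q^{-2}$. The second constraint and (4), applied to $(g+B)/(g+Q)$, give $\tau|B-Q|=O(1)$.

Put $A=(1+L+B)/(1+P+Q)$. Using $\ln\frac{1+c}{g+c}\ge\frac t{1+c}$, the third constraint gives
$$\Delta_{\mathcal G}+O(1/Q)\ge\frac t2\,\tau\big[(1+C)^{-1}\big]-\frac12\tau(\ln A). \tag{5}$$
Both terms on the right are nonnegative, so $-\tau(\ln A)=O(1/P)$. By (4) and the triangle inequality for the trace norm,
$$\tau|L-P|=O(Q/\sqrt P)=o(P),$$
where the last step uses $\nu<\frac32$.

Now $L\preceq P+(L-P)_+$. The first constraint and the concavity of $\ln\det$ yield
$$R_1\le\tfrac12\tau\big[\ln(1+P(1+C)^{-1})\big]+\frac{\tau[(L-P)_+]}{2P}+o(1)\le\gamma\big(P\,\tau[(1+C)^{-1}]\big)+o(1).$$
Since $R_1\ge R_0-o(1)$, we obtain $P\,\tau[(1+C)^{-1}]\ge e^{2R_0}-1-o(1)$. Substituting into (5) proves (a).

**Part (b).** Appendix A constructs a pair for Proposition 1 with $J(X_0)\,\mathbb EV_0^2<e^{2R_0}-1$.

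**Part (c).** Let $X_0$ have density $\cos^2(\pi x/2)$ on $[-1,1]$, so that $J(X_0)=\pi^2$. Let $V_0$ be the centered version of a variable equal to 2 with probability $p=R_0/\ln(1/R_0)$ and to 0 otherwise. Then $X_0+V_0$ determines $V_0$ almost surely, so
$$I(V_0;X_0+V_0)>p\ln(1/p)\ge R_0 .$$
Also $\mathbb EV_0^2\le4p$. Proposition 1 gives (c).

**Part (d).** Take a sequence of codes approaching the corner, and let $M$ be the link message. The noises in (1) are independent of $(V,T,M)$, and $V$ is independent of $(T,M)$. Fano's inequality gives, up to $o(n)$ terms,
$$nR_1\le h(Y|M)-h(S|M),\qquad nR_2\le nR_0+h(X|M)-h(Z_g).$$
Add these and bound $h(Y|M)$ by the Gaussian entropy. With de Bruijn's identity, this gives
$$\Delta+\frac t{2Q}\ge\frac{h(S|M)-h(X|M)}n-o(1)\ge\frac{t\,J(S|M)}{2n}-o(1).$$

The Euclidean HWI inequality [21] states that $h(S')-h(S)\le\sqrt{J(S)}\,W_2(S,S')$, where $W_2$ is the quadratic Wasserstein distance. Applying it conditionally on $M$ with $S'=Y$ gives $nR_1\le\sqrt{nP\,J(S|M)}+o(n)$. Hence
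$$\Delta\ge\frac{tR_1^2}{2P}-\frac t{2Q}.$$
Proposition 1 with a Gaussian pair shows that $\Delta\to0$. Thus $R_1\to R_0$, and (d) follows. ∎

## III. Gaussian Z-Interference Channel with No Link or an Unlimited Type II Link

### A. Boundary Near the Sum-Capacity Corner

Let $R_0=0$ and $0<g<1$. The results of this section also cover the Type II channel with $R_0=\infty$, for all channel gains, upon setting
$$g=\frac{\mathsf{INR}_2}{\mathsf{SNR}_2+\mathsf{INR}_2}.$$
Indeed, receiver 2 then knows $Y_1$. It can decode and remove $V$ just as receiver 1 does. Its two observations of $T$ combine into a single one with noise variance $g$.

The sum capacity is attained at the corner $\big(\gamma(P/(1+Q)),\,\gamma(Q/g)\big)$. Consider the following noiseberg scheme [3]. During a fraction $\theta$ of the time, the users send Gaussian signals of powers $L$ and $K-g$, and interference is treated as noise. During the remaining time, user 2 transmits alone with power $W-g$. The rates are
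$$R_1=\theta\,\gamma\Big(\frac L{K+t}\Big),\qquad R_2=\frac\theta2\ln\frac Kg+\frac{1-\theta}2\ln\frac Wg . \tag{6}$$

The function $\varphi(z)=\frac{\ln(1/z)}{1-z}-1$ decreases from $\infty$ to $0$ on $(0,1)$. Given $K\ge g$ and $L>0$, define $w$, $u$, $z$, $W$ and $\lambda$ by
$$w=K+t+L,\quad u=\frac{K+t}w,\quad K\varphi(z)=(K+t)\varphi(u),\quad W=\frac Kz,\quad\lambda=\frac{(K+t)(1-z)}{K(1-u)} . \tag{7}$$

**Theorem 2.** *Suppose that $L\le K/14$, and that $\theta\in(0,1]$ satisfies*
$$\theta L=P,\qquad\theta K+(1-\theta)W=Q+g .$$
*Then the rate pair (6) maximizes $\lambda R_1+R_2$ over the capacity region.*

*In particular, let $\mathsf{SNR}_1\le\mathsf{INR}_2/14$. Then such boundary points exist for every $\theta$ sufficiently close to 1. Moreover, the sum-capacity corner maximizes $\lambda'R_1+R_2$, with $\lambda'\ge0$, if and only if $\lambda'\le\lambda_0$. Here $\lambda_0$ is the value of $\lambda$ in (7) at $K=Q+g$ and $L=P$.*

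The converse uses the following inequality, proved in Appendix C.

**Proposition 2.** *Let $t>0$ and $1<b<\lambda$ satisfy*
$$(4-\pi)(\lambda-1)\le b^2-1 . \tag{8}$$
*Put $a=\lambda-b$ and*
$$F(k,L)=\frac a2\ln(k+t+L)-\frac\lambda2\ln(k+t)+\frac12\ln k .$$
*Let $X$ and $V$ be independent random vectors in $\mathbb R^n$ with finite second moments and $h(X)>-\infty$. Assume that $\operatorname{Cov}V=\operatorname{diag}(L_i)$, and write $v_i=\operatorname{Var}X_i$. With $S=X+Z_t$ and $Y=S+V$,*
$$a\,h(Y)-\lambda h(S)+h(X)\le\frac{n(1-b)}2\ln(2\pi e)+\sum_{i=1}^n\max_{0<k\le v_i}F(k,L_i).$$

*Proof of Theorem 2.*

**Step 1: the choice of $b$.** Let $b=w/W$, $\rho=K/(K+t)$ and $x=L/K$. From (7),
$$b=\frac z{\rho u},\qquad\lambda=\frac{1-z}{\rho(1-u)},\qquad z<u .$$
Hence $b<\lambda$ and $\lambda>1$.

The function $\varphi(1-\xi)=\sum_{j\ge1}\xi^j/(j+1)$ is convex and vanishes at $0$, so $1-z\le(1-u)/\rho$. This gives $\lambda\le\rho^{-2}$ and $b\ge(1-x(1-\rho))/\rho$. Therefore
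$$b^2-1\ge\frac{(1-\rho)(1-x)\big(1+\rho-x(1-\rho)\big)}{\rho^2}\ge(1-x)^2(\lambda-1).$$
Since $(13/14)^2>4-\pi$, condition (8) holds, and $b>1$.

**Step 2: reduction to scalars.** For any reliable sequence of codes, Fano's inequality gives
$$n(\lambda R_1+R_2)\le\lambda[h(Y)-h(S)]+h(X)-h(Z_g)+o(n).$$
Rotate the coordinates so that $\operatorname{Cov}V$ is diagonal. Split $\lambda h(Y)=a\,h(Y)+b\,h(Y)$. Apply Proposition 2 to the first part, and the bound $h(Y)\le\sum_i\frac12\ln2\pi e(v_i+t+L_i)$ to the second. With the power constraints, this yields
$$\lambda R_1+R_2\le\max_{0<k\le v,\ \ell\ge0}E(k,v,\ell)+\frac{Q+g}{2W}+\frac{\lambda P}{2w}-\frac12\ln g, \tag{9}$$
where
$$E(k,v,\ell)=F(k,\ell)+\frac b2\ln(v+t+\ell)-\frac v{2W}-\frac{\lambda\ell}{2w}.$$

The maximum is attained, and every maximizer has $v=k$. To see this, suppose $v>k$. Then $\partial_\ell E\le0$ forces $v+t+\ell>w$. Since $b/w=1/W$, this gives $\partial_vE<0$, a contradiction.

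**Step 3: the scalar maximum.** Let $\Gamma(x)=\frac12(x-1-\ln x)$ and $c=\frac12(\ln W-1)$. For $k\ge w-t$ the best choice is $\ell=0$, and $E=c-\Gamma(k/W)\le c$. For $k\le w-t$ the best choice is $\ell=w-t-k$, and
$$E-c=d(k):=\lambda\Gamma\big((k+t)/w\big)-\Gamma(k/W).$$
Equations (7) say precisely that $d(K)=d'(K)=0$. Also $d(w-t)\le0$.

The function $k(k+t)d'(k)$ is a quadratic polynomial. It is positive at $0$ and has positive leading coefficient $(\lambda-b)/(2w)$. If $K$ were its larger root, or a double root, then $d$ would increase strictly on $[K,w-t]$. This contradicts $d(w-t)\le0$. So $K$ is the smaller root. Thus $d$ increases up to $K$, then decreases, and then possibly increases again. It follows that $d\le0$ on $(0,w-t]$.

The maximum in (9) is therefore $c$. It is attained at both $(K,K,L)$ and $(W,W,0)$, so the scheme (6) meets (9) with equality.

**Step 4: the corner.** Let $P\le Q/14$. The quantity $W$ is continuous in $(K,L)$ and exceeds $K$. For $\theta$ near 1, put $L=P/\theta$. The intermediate value theorem then solves the second power equation with $K$ slightly below $Q+g$, and this solution has $L\le K/14$.

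At $\theta=1$, the corner maximizes both $R_2$ and $\lambda_0R_1+R_2$. Hence it maximizes $\lambda'R_1+R_2$ for all $\lambda'\in[0,\lambda_0]$.

Conversely, keep $W$ at its corner value and put $\theta=1-\epsilon$. Replace $K$ by $(K-\epsilon W)/\theta$ and $L$ by $L/\theta$, which preserves both powers. By Step 3, $\lambda_0R_1+R_2$ changes only by $O(\epsilon^2)$. On the other hand,
$$\frac{dR_1}{d\epsilon}\Big|_{\epsilon=0}=\frac{(1-u)K}{2(K+t)}\Big(\frac1z-1-\varphi(z)\Big)>0 .$$
So the corner is not optimal for any $\lambda'>\lambda_0$. ∎

### B. Numerical Example

Take $\mathsf{SNR}_1=0.2$, $\mathsf{INR}_2=3$ and $\mathsf{SNR}_2=12$, with no link. Theorem 2 gives $\lambda_0\approx1.50$. Near the corner, each extra bit for user 1 therefore costs user 2 about $1.50$ bits. Sato's outer bound [5] shows only that the cost is at least $1.23$ bits. Superposition coding at constant power pays about $5.85$ bits.

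## IV. Summary

A Type I link of any small positive rate can make Gaussian Han–Kobayashi coding suboptimal. Power control and multi-letter Gaussian inputs do not repair this. In the regime of Theorem 1, the gap to the sum-rate bound is of order $1/\mathsf{SNR}_1$. For small $R_0$, its coefficient lies between orders $R_0^2$ and $R_0/\ln(1/R_0)$, whereas Gaussian signaling gives order $R_0$. The exact coefficient remains open.

With no link, or with an unlimited Type II link, Gaussian time-sharing is exactly optimal near the sum-capacity corner when $\mathsf{SNR}_1\le\mathsf{INR}_2/14$. This paper does not settle the rest of the boundary.

## Appendix

### A. A Skewed Input Pair

Let $s_0=e^{2R_0}-1<\frac12$. Choose $\delta>0$ such that
$$\frac{(3+\delta)s_0}{1+s_0}<1-\delta .$$
Let $G$ and $G'$ be independent standard Gaussians, and let $f_0=\mathrm{He}_3/\sqrt6$. Then $\mathbb Ef_0(G)^2=1$ and $\mathbb Ef_0'(G)^2=3$. By Mehler's formula, the function
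$$m_{f,s}=\mathbb E\big[f(G)-s_0^{-3/2}f(G')\,\big|\,G+\sqrt s\,G'\big]$$
vanishes at $f=f_0$ and $s=s_0$. This is the cancellation of [13].

Approximate $f_0$ in the Gaussian Sobolev norm by an odd smooth function $f$, with $f$ and $f'$ bounded and $\mathbb E[Gf(G)]=0$. One can truncate $f_0$ and subtract a small multiple of $\sin x$. A close enough approximation gives, for all $s$ near $s_0$,
$$\mathbb Ef'^2<3+\delta,\qquad\mathbb Ef^2-\mathbb Em_{f,s}^2>1-\delta .$$

Let $X_0$ and $V_0/\sqrt s$ have densities $1+\epsilon f$ and $1-\epsilon s_0^{-3/2}f$ with respect to the standard Gaussian law. Both have mean 0 and variance 1, and $V_0$ satisfies the moment condition of Proposition 1. Since $\mathbb E[Gf'(G)]=0$, Taylor expansion gives, uniformly for $s$ near $s_0$,
$$J(X_0)=1+\epsilon^2\,\mathbb Ef'^2+O(\epsilon^3),$$
$$I(V_0;X_0+V_0)=\gamma(s)+\frac{\epsilon^2}2\big(\mathbb Ef^2-\mathbb Em_{f,s}^2\big)+O(\epsilon^3).$$
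Take $s=s_0/(1+(3+\delta)\epsilon^2)$. For small $\epsilon$ we get $J(X_0)\,s<s_0$ and
$$I(V_0;X_0+V_0)\ge R_0+\frac{\epsilon^2}2\Big(1-\delta-\frac{(3+\delta)s_0}{1+s_0}\Big)+O(\epsilon^3)>R_0 .$$

### B. Contraction of Non-Gaussianness

Let $X$ have finite second moment and finite entropy. Put $X_s=X+B_s$, where $B_s$ is an independent standard Brownian motion. Let $D(s)$ be the relative entropy of $X_s$ from the Gaussian law with the same mean and covariance.

**Lemma 1.** *Let $b>1$, and suppose that $b\operatorname{Var}\mathbb E[f(X)|X_t]\le\operatorname{Var}f(X)$ for all bounded $f$. Then*
$$D(0)\ge\Big(1+\frac{b^2-1}{4-\pi}\Big)D(t).$$

*Proof.* Assume $\mathbb EX=0$, and let $\Sigma=\operatorname{Cov}X$. Put $A=t/(b-1)$ and $\kappa=A+t=bA$. Let $P_s$ denote the heat semigroup.

For a random vector $X'$ independent of the Brownian motion and a function $H$ with $H(X'+B_\sigma)\in L^2$, the Hermite expansion conditional on $X'$ gives
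$$v(s):=\operatorname{Var}\big[(P_{\sigma-s}H)(X'+B_s)\big]=\sum_{k\ge0}a_ks^k,\qquad0\le s\le\sigma. \tag{10}$$
Here $a_0=\operatorname{Var}P_\sigma H(X')$, and $a_k=\mathbb E|\nabla^kP_\sigma H(X')|^2/k!$ for $k\ge1$. For smooth $H$, we also have $v'(\sigma)=\mathbb E|\nabla H(X'+B_\sigma)|^2$.

**Step 1: consequences of the hypothesis.** Use (10) with $X'=X$ and $\sigma=t$. By duality, the hypothesis says $v(0)\le v(t)/b$. Since $v$ is convex,
$$v(s)\le\frac{A+s}\kappa\,v(t),\qquad v(t)\le\kappa\,v'(t). \tag{11}$$
The first inequality bounds the squared maximal correlation between $X_s$ and $X_t$. The second is a Poincaré inequality for $X_t$ with constant $\kappa$. Taking $H$ linear shows that $\Sigma\preceq A$.

Let $p_s$ be the density of $X_s$, and define
$$C_s=(\Sigma+s)^{-1},\qquad r_s=-\nabla\ln p_s(X_s)-C_sX_s,\qquad e(s)=\mathbb E|r_s|^2 .$$
Each component of $r_s$ is orthogonal to all affine functions of $X_s$. De Bruijn's identity gives $D'(s)=-e(s)/2$. Also $D(\infty)=0$ and $D(0)\ge D(0+)$.

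**Step 2: times before $t$.** For $s<t$, the convolution rule for scores and Tweedie's formula give
$$r_t=(\Sigma+s)(\Sigma+t)^{-1}\,\mathbb E[r_s|X_t].$$
The matrix factor has norm at most $(A+s)/\kappa$. Combining this with (11) gives $e(t)\le((A+s)/\kappa)^3e(s)$. Integrating over $s$,
$$D(0)-D(t)\ge\tfrac14\kappa\,e(t)\,(b^2-1). \tag{12}$$

**Step 3: times after $t$.** Let $s=t+\sigma$ and $y=(\kappa+\sigma)/\kappa$. Use (10) with $X'=X_t$ and a function $H$ satisfying $\mathbb E\nabla H(X_s)=0$.

Apply the Poincaré inequality to $P_\sigma H$ and to its partial derivatives, which have mean zero. This gives $a_0\le\kappa a_1$ and $a_1\le2\kappa a_2$. Thus $v'(\sigma)\ge a_1+2a_2\sigma\ge ya_1$, and
$$v(\sigma)\le(\kappa+\sigma)a_1+\frac\sigma2\big(v'(\sigma)-a_1\big)\le\kappa\,\frac{y^2+1}{2y}\,v'(\sigma).$$

Let $H$ be a component of $r_s$ minus the linear function with the same mean gradient. This subtraction cannot decrease the variance, because $r_s$ is orthogonal to affine functions. It also cannot increase the mean squared gradient. Summing over components gives
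$$e(s)\le\kappa\,\frac{y^2+1}{2y}\,\mathbb E|\nabla r_s|^2 .$$

We now use the identity $\frac d{ds}J(X_s)=-\mathbb E|\nabla^2\ln p_s(X_s)|^2$ from [22]. Together with $\mathbb E\nabla r_s=\mathbb E\,r_sr_s^{\mathsf T}$, it gives
$$e'(s)=-2\operatorname{tr}\big(C_s\,\mathbb E\,r_sr_s^{\mathsf T}\big)-\mathbb E|\nabla r_s|^2\le-\frac1\kappa\Big(\frac2y+\frac{2y}{y^2+1}\Big)e(s).$$
Hence $e(s)\le2e(t)/(y^2(y^2+1))$, and
$$D(t)\le\kappa\,e(t)\int_1^\infty\frac{dy}{y^2(y^2+1)}=\tfrac14\kappa\,e(t)\,(4-\pi).$$
Comparing this with (12) proves the lemma. ∎

### C. Proof of Proposition 2

**Step 1: multipliers.** For every $m\ge0$, the equation $2\partial_kF(k,L)=m$ has exactly one positive root. Indeed, clearing denominators gives
$$-mk^3-\big(b-1+m(2t+L)\big)k^2+c_1k+t(t+L)=0$$
for some real $c_1$, and the coefficients have exactly one sign change. The root is the global maximizer of $F(k,L)-mk/2$.

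Let $k_i^*$ be the smaller of $v_i$ and the root for $m=0$ and $L=L_i$. Put $m_i=2\partial_kF(k_i^*,L_i)\ge0$. Then $m_i(v_i-k_i^*)=0$, so
$$F(k,L_i)-\tfrac12m_ik\le F(k_i^*,L_i)-\tfrac12m_iv_i\qquad\text{for all }k>0. \tag{13}$$

Fix the law of $V$ and a number $\eta>0$. For $X'$ independent of $V$, write $S'=X'+Z_t$ and $Y'=S'+V$, and define
$$\Theta(X')=a\,h(Y')-\lambda h(S')+h(X')-\tfrac12\sum_i(m_i+\eta)\,\mathbb EX_i'^2 .$$

**Step 2: a maximizer exists.** The entropy terms can be written as
$$a[h(Y')-h(S')]+[h(X')-h(S')]-(b-1)h(S'). \tag{14}$$
Each of the three terms is bounded above uniformly in $X'$. So a maximizing sequence has bounded second moments, and it has a weakly convergent subsequence.

Along this subsequence the Gaussian-smoothed entropies $h(S')$ and $h(Y')$ converge (see [23]). The entropy $h(X')$ is upper semicontinuous, and the second moments are lower semicontinuous. Hence a maximizer $X'$ exists. It has finite entropy and mean zero.

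**Step 3: the maximizer satisfies Lemma 1.** Multiply the density of $X'$ by $1+\epsilon f$, where $f$ is bounded and has mean zero. Write $f_S=\mathbb E[f|S']$ and $f_Y=\mathbb E[f|Y']$. The second derivative of $\Theta$ at $\epsilon=0$ is
$$-a\,\mathbb Ef_Y^2+\lambda\,\mathbb Ef_S^2-\mathbb Ef^2\le0 .$$
Since $\mathbb Ef_Y^2\le\mathbb Ef_S^2$, we get $b\,\mathbb Ef_S^2\le\mathbb Ef^2$. Lemma 1 and (8) now give $D(0)\ge\lambda D(t)$.

Replace both $X'$ and $V$ by Gaussian vectors with the same covariances. This does not decrease $h(Y')$, and it changes $h(X')-\lambda h(S')$ by $D(0)-\lambda D(t)\ge0$. It therefore suffices to bound $\Theta$ when all the vectors are Gaussian.

**Step 4: the Gaussian case.** Drop the primes. Put $U_i=(Y^{i-1},S_{i+1}^n)$ and $k_i=\operatorname{Var}(X_i|U_i)\le\mathbb EX_i^2$. The coordinates of $V$ are now independent. Telescoping gives
$$h(Y)-h(S)=\sum_i\big[h(Y_i|U_i)-h(S_i|U_i)\big]=\sum_i\gamma\Big(\frac{L_i}{k_i+t}\Big).$$
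The same telescoping with $U_i'=(X^{i-1},S_{i+1}^n)$ gives
$$h(S)-h(X)=\sum_i\gamma\Big(\frac t{\operatorname{Var}(X_i|U_i')}\Big)\ge\sum_i\gamma\Big(\frac t{k_i}\Big),$$
because $U_i$ is obtained from $U_i'$ by adding independent noise. Finally,
$$h(S)\ge\sum_ih(S_i|U_i)=\sum_i\tfrac12\ln2\pi e(k_i+t).$$
Substituting these three relations into (14) and using (13), we obtain
$$\max\Theta\le\frac{n(1-b)}2\ln(2\pi e)+\sum_i\Big[F(k_i^*,L_i)-\tfrac12m_iv_i\Big].$$
Evaluate $\Theta$ at the centered version of the original $X$, and let $\eta\to0$. Since $k_i^*\le v_i$, the proposition follows. ∎
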